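\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bex}{b^{\mathrm{ex}}_C}

\title[The Jones--Kawamuro inequality in open books]{On the open books in which the Jones--Kawamuro inequality holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all open books whose closed braids satisfy the Jones--Kawamuro inequality between the self-linking number and the braid index. Ito's sufficient condition on the fractional Dehn twist coefficient is replaced by a necessary and sufficient condition on exchange moves. For a planar open book with arbitrary monodromy we also prove a corrected inequality, which is sharp for every link.
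\end{abstract}

\maketitle

\section{Introduction}

Jones \cite{j} asked whether the exponent sum of a closed braid with the fewest possible strands is determined by its link type. Kawamuro \cite{k} conjectured more: closed braids $\alpha$ and $\beta$ in $S^3$ representing an oriented link $L$ satisfy
\begin{equation}\label{eq:classical}
|w(\alpha)-w(\beta)|\le n(\alpha)+n(\beta)-2b(L),
\end{equation}
where $w$ is the exponent sum, $n$ is the number of strands, and $b(L)$ is the least value of $n$. This is now a theorem of Dynnikov--Prasolov \cite{dp} and LaFountain--Menasco \cite{lm}. The self-linking number is $sl=w-n$ \cite{be}, so one can ask the same question in any open book.

Let $(S,\phi)$ be an open book of a closed $3$-manifold $M$ with binding $B$, and let $C$ be a non-empty union of components of $B$. A \emph{closed braid} is an oriented link in $M-B$ which is positively transverse to the pages. A \emph{$C$-isotopy} is an isotopy in $M-(B-C)$, and $b_C(L)$ is the least number of strands of a closed braid $C$-isotopic to $L$. We say that $(S,\phi,C)$ has the \emph{Jones--Kawamuro property} if
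\begin{equation}\label{eq:JK}
|sl(\alpha)-sl(\beta)|\le 2\bigl(\max\{n(\alpha),n(\beta)\}-b_C(L)\bigr)
\end{equation}
for every link $L$ which is null-homologous in $M$ and all closed braids $\alpha,\beta$ which are $C$-isotopic to $L$. The two self-linking numbers are computed with classes of Seifert surfaces that correspond under a $C$-isotopy.

This formulation, for connected $C$, is due to Ito. He proved \eqref{eq:JK} when $S$ is planar and the fractional Dehn twist coefficient satisfies $|c(\phi,C)|>1$ \cite[Theorem 1.3]{i}, and he gave counterexamples in other settings. We know of no later extension of his theorem. In this paper we decide the question for every $(S,\phi,C)$. The following example suggests where to look.

\begin{example}
Dehn twists about the components of $B-C$ do not change the manifold $M-(B-C)$ or its pages. So if $S$ is an annulus and $C$ is one boundary component, then closed braids and $C$-isotopies are the same for all $\phi$, although $c(\phi,C)$ takes every integer value.
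\end{example}

Suppose that $S$ is planar and $C$ is connected. Capping off the other $m$ boundary components with once-punctured discs turns $\phi$ into a pure $m$-braid $\gamma$. Let $K\subset S^3$ be its closure. Then $M-(B-C)=S^3-K$, the knot $C$ is the braid axis of $K$, and closed braids in $(S,\phi)$ are ordinary closed braids disjoint from $K$. They are thus mixed braids in the sense of \cite{lr}. We define $w(\alpha)$ by forgetting $K$.

For $m\ge3$, consider the following subgroups of the $m$-strand braid group and their full twists:
\begin{align*}
\cL&=\langle\sigma_1,\dots,\sigma_{m-2}\rangle,&
\cM&=\langle\sigma_2,\dots,\sigma_{m-2}\rangle,&
\cR&=\langle\sigma_2,\dots,\sigma_{m-1}\rangle,\\
\tau_L&=(\sigma_1\cdots\sigma_{m-2})^{m-1},&
\tau&=(\sigma_2\cdots\sigma_{m-2})^{m-2},&
\tau_R&=(\sigma_2\cdots\sigma_{m-1})^{m-1}.
\end{align*}
A product $PQ$ with $P\in\cL$ and $Q\in\cR$ is \emph{essential} if
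\[ P\notin\cM\tau_L\cup\cM\tau_L^{-1}\quad\text{and}\quad Q\notin\cM\tau_R\cup\cM\tau_R^{-1}. \]
We say that $\gamma$ \emph{admits an essential exchange move} if $m\ge3$ and $\gamma$ is conjugate to an essential product.

\begin{theorem}[Classification]\label{thm:main}
The triple $(S,\phi,C)$ has the Jones--Kawamuro property if and only if the following three conditions hold.
\begin{description}
\item[Connected] $C$ is connected.
\item[Planar] $S$ has genus zero.
\item[Exchange] The pure braid $\gamma$ admits no essential exchange move.
\end{description}
In every other case, \eqref{eq:JK} fails by arbitrarily large amounts.
\end{theorem}

When only {\bf [Exchange]} fails, we can measure the failure for each link. We regard an exchange move as keeping $K$ fixed and changing its axis (see Section \ref{sec:exchange}). Let $\bex(L)$ be the least number of strands needed to braid $L$ in $S^3-K$ about an axis obtained from $C$ by exchange moves.

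\begin{theorem}[Sharp inequality]\label{thm:sharp}
Assume {\bf [Connected]} and {\bf [Planar]}, and let $\phi$ be arbitrary. Let $L$ be any oriented link in $M-B$. Closed braids $\alpha,\beta$ which are $C$-isotopic to $L$ satisfy
\begin{equation}\label{eq:sharp}
|w(\alpha)-w(\beta)|\le n(\alpha)+n(\beta)-2\bex(L),
\end{equation}
and, if $L$ is null-homologous,
\begin{equation}\label{eq:sharpsl}
|sl(\alpha)-sl(\beta)|\le 2\bigl(\max\{n(\alpha),n(\beta)\}-\bex(L)\bigr).
\end{equation}
For every $L$, some pair $\alpha,\beta$ attains equality.
\end{theorem}

Under {\bf [Exchange]} we will see that $\bex=b_C$. This condition is often easy to check.

\begin{corollary}\label{cor:cases}
Assume {\bf [Connected]} and {\bf [Planar]}. The Jones--Kawamuro property holds in each of the following cases.
\begin{enumerate}
\item[(a)] $S$ has at most three boundary components.
\item[(b)] No two components of $K$ have linking number zero.
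\item[(c)] $|c(\phi,C)|>1$.
\end{enumerate}
\end{corollary}

Case (c) is Ito's theorem. Cases (a) and (b) include monodromies with $c(\phi,C)=0$.

\begin{remark}
Taking $C=B$ in Theorem \ref{thm:main} shows that, for unrestricted isotopies, the inequality holds only when the page is a disc. Like \cite{i}, we work with links. We do not classify the open books in which \eqref{eq:JK} holds for knots alone, but see Remark \ref{rem:knots}.
\end{remark}

Ito's proof uses open book foliations. We work in $S^3$ instead, and deduce \eqref{eq:sharp} from the principle of \cite{dp} that destabilizations of opposite signs are independent. The converse rests on a theorem of Malyutin--Netsvetaev \cite{mn} and on Ito's theorem on iterated exchange moves \cite{iex}.

Section \ref{sec:machinery} sets up the machinery and states the results we quote. In Section \ref{sec:sharp} we prove Theorem \ref{thm:sharp}. In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, assuming a lemma on degenerate exchange moves, which is proved in Section \ref{sec:degenerate}, and two families of counterexamples, which are constructed in Section \ref{sec:counter}.

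\section{Braid axis machinery}\label{sec:machinery}

\subsection{Stabilizations}

A positive stabilization preserves $sl$ and a negative one lowers it by two. We use the following form of the Markov theorem.

\begin{theorem}[{\cite[Corollary 3.2]{i}}]\label{thm:markov}
Let $C$ be connected. Two $C$-isotopic closed braids can be turned into the same closed braid by braid isotopies and stabilizations along $C$.
\end{theorem}

Under {\bf [Connected]} and {\bf [Planar]}, a stabilization along $C$ has the same effect on $sl$ as on $w-n$. Hence null-homologous $C$-isotopic closed braids satisfy
\begin{equation}\label{eq:slw}
sl(\alpha)-sl(\beta)=\bigl(w(\alpha)-w(\beta)\bigr)-\bigl(n(\alpha)-n(\beta)\bigr).
\end{equation}
The choice of the isotopy does not matter here, because $H_2(S^3-K)$ is generated by peripheral tori, and these bound in $M$.

We also need a local model, valid in any open book. Let $U\subset S$ be a small half-disc at $\partial S$ on which $\phi$ is the identity. It sweeps out a ball in $M$ with cylindrical coordinates $(r,t,\zeta)$, where $t\in\R/\Z$ labels the pages and the binding is the oriented $\zeta$-axis. Suppose that a link meets this ball in one arc, along which $r>0$, $t$ is non-decreasing and $\zeta$ is strictly monotone. To \emph{coil} the link in $U$ is to keep $r$, $\zeta$ and the endpoints of the arc, and to make $t$ run through one more full turn.

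\begin{lemma}\label{lem:coil}
Coiling a closed braid is a stabilization. It is positive if $\zeta$ increases along the arc, and negative if $\zeta$ decreases.
\end{lemma}

\begin{proof}
Since $\zeta$ is monotone, the arc stays embedded when we vary the positive function $r$ and the increasing function $t$. So up to braid isotopy the new arc, viewed along the axis, is the old arc with one curl around the axis. This is a stabilization. The crossing of the curl is positive when $\zeta$ increases, and the reflection $\zeta\mapsto-\zeta$ reverses it.
\end{proof}

\subsection{Axes and exchange moves}\label{sec:exchange}

Whenever $K$ or $\gamma$ appears, {\bf [Connected]} and {\bf [Planar]} are assumed. An \emph{axis} of $K$ is an open book of $S^3$ with disc pages in which $K$ is a closed pure braid. We denote it by its binding $C'$. The number $b_{C'}(L)$ is defined using isotopies of $L$ in $S^3-K$.

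Two axes are \emph{isotopic} if their oriented bindings are isotopic in $S^3-K$. A fibration of the exterior of $K\cup C'$ is determined up to isotopy by its cohomology class \cite{w}. So isotopic axes are related, with their pages, by an ambient isotopy preserving $K$. They present $K$ by conjugate braids, and each $L$ has the same set of pairs $(w,n)$ for both.

We describe the exchange move of Birman and Menasco as a change of axis. Identify a disc open book with $D^2\times\R/\Z$, with the boundary collapsed to the binding $C$. Two parallel chords $e_1,e_2$ cut $D^2$ into regions $D_L,D_M,D_R$, in this order. Fix a round disc $D$ in the interior of $D_M$, and put
\[ F_1=e_1\times[\tfrac12,1],\qquad F_2=e_2\times[0,\tfrac12],\qquad
V=(D_L\times\R/\Z)\cup(D_M\times[0,\tfrac12]). \]
Then $V$ is a ball with boundary $F_1\cup F_2\cup (D_M\times\{0,\frac12\})$. The complementary ball has the same shape, with left and right interchanged. We call $D\times\{0\}$ and $D\times\{\frac12\}$ the \emph{caps}. A closed braid $X$ is in \emph{exchange position} if it meets $\partial V$ only in the interiors of the caps.

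Extend the rotation of $D$ on the two caps to a rotation of the sphere $\partial V$. Take a thin collar $\partial V\times[0,1]\subset V$ whose levels over the caps are copies of $D$ in pages. Let $\rho$ be the diffeomorphism of $S^3$ which rotates the level $u$ by $2\pi u$ and is the identity off the collar. For a suitable sense of rotation, $\rho^k(X)$ is the closed braid obtained from $X$ by inserting $k$ full twists at the cap $t=\frac12$ and $-k$ full twists at the other cap. Therefore $X$ itself is a closed braid for the open book pulled back by $\rho^k$, whose binding is
\[ C_k=\rho^{-k}(C). \]
Shrinking the collar changes $C_k$ only by an isotopy in $S^3-X$. A sublink of $X$ meets the two caps equally often, so it has the same $n$ and $w$ with respect to $C$ and $C_k$.

Let $n_L,n_M,n_R$ be the numbers of points of $X$ in $D_L,D_M,D_R$ at $t=0$. They are the same at $t=\frac12$. If $n_L\le1$ and $n_R\le1$, we call the passage from $C$ to $C_k$ an \emph{exchange move of $X$}. Its inverse is an exchange move. An exchange move of $X$ is also an exchange move of every sublink of $X$.

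If $n_L=n_R=1$ and $n_M\ge1$, then $X$ is the closure of $PQ$ with $P\in\cL$ and $Q\in\cR$, for the appropriate number of strands. With respect to $C_k$ it is the closure of $P\tau^kQ\tau^{-k}$. Conversely, each such factorization of a conjugate of the braid gives an exchange position. This is the form of the move used in \cite{ss,iex}. It includes the classical move
\begin{equation}\label{eq:move}
\psi_1\sigma\psi_2\sigma^{-1}\longleftrightarrow\psi_1\sigma^{-1}\psi_2\sigma
\qquad(\sigma=\sigma_{n-1},\ \psi_1,\psi_2\in\langle\sigma_1,\dots,\sigma_{n-2}\rangle).
\end{equation}
Indeed, put $J=\sigma_{n-2}\cdots\sigma_1^2\cdots\sigma_{n-2}$. Since $\sigma J\sigma$ commutes with $\psi_2$, we have $\sigma^{-1}\psi_2\sigma=J\sigma\psi_2\sigma^{-1}J^{-1}$. Conjugation by $\sigma_1\cdots\sigma_{n-2}$ therefore takes the two sides of \eqref{eq:move} to $PQ$ and $P\tau_L\tau^{-1}Q\tau\tau_L^{-1}$. The latter is conjugate to $P\tau^{-1}Q\tau$.

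Two axes of $K$ are \emph{exchange equivalent} if they are related by isotopies and exchange moves of $K$. We define
\[ \bex(L)=\min\{\,b_{C'}(L)\mid C'\text{ is exchange equivalent to }C\,\}. \]
We call $C$ \emph{rigid} if every axis exchange equivalent to $C$ is isotopic to $C$. In that case $\bex=b_C$.

\subsection{Review of results on closed braids in $S^3$}\label{sec:review}

An oriented rectangular (grid) diagram $R$ determines a Legendrian link $\Lambda_R$ and a closed braid $X_R$. We use the following dictionary \cite[Propositions 2 and 3, Table 1]{nt}.
\begin{itemize}
\item Every closed braid is some $X_R$. As a transverse link, $X_R$ is the positive push-off of $\Lambda_R$.
\item Cyclic permutations and commutations of $R$ preserve the Legendrian type. They change $X_R$ by conjugations and moves \eqref{eq:move}, and such changes preserve the transverse type.
\item A stabilization of $R$ which stabilizes $\Lambda_R$ negatively does not change $X_R$. One which stabilizes $\Lambda_R$ positively is a negative stabilization of $X_R$, and a stabilization of its transverse type.
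\item Legendrian links with transversely isotopic push-offs become Legendrian isotopic after negative stabilizations.
\end{itemize}

The next result is the simplification criterion stated in the introduction of \cite{dp}. It holds for oriented links by Convention 1 of that paper.

\begin{theorem}[Dynnikov--Prasolov]\label{thm:dp}
If $\Lambda_R$ is Legendrian isotopic to a stabilization of $\Lambda$, then cyclic permutations, commutations and one destabilization turn $R$ into a diagram $R'$ such that $\Lambda_{R'}$ is Legendrian isotopic to $\Lambda$.
\end{theorem}

\begin{theorem}[Ito \cite{iex}]\label{thm:nondeg}
If neither $P\in\cL$ nor $Q\in\cR$ commutes with $\tau$, then the braids $P\tau^kQ\tau^{-k}$, $k\in\Z$, lie in infinitely many conjugacy classes.
\end{theorem}

We write $c(\psi)$ for the fractional Dehn twist coefficient of a braid $\psi$ and $\Delta^2$ for the full twist; see \cite{ma,ik}. The function $c$ is a conjugacy invariant with
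\[ |c(\psi\psi')-c(\psi)-c(\psi')|\le1,\qquad c(\Delta^{2N}\psi)=N+c(\psi). \]
It vanishes on a word that omits a generator, and it does not decrease when a positive generator is inserted. For $m\ge2$ we have $c(\phi,C)=c(\gamma)$.

\begin{theorem}[Malyutin--Netsvetaev \cite{mn}]\label{thm:mn}
For each $n$ there is a number $r(n)$ with the following property. If an $n$-braid $\psi$ has $|c(\psi)|>r(n)$, then every $n$-braid whose closure has the same oriented link type is conjugate to $\psi$.
\end{theorem}

This is a consequence of the Markov theorem without stabilization \cite{bm}. It is stated in \cite[Proposition 2(5) of the arXiv version]{iord} for the Dehornoy floor, which differs from $|c|$ by at most one.

\section{Closed braids destabilize modulo exchange moves}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. We first restate Theorem \ref{thm:dp} for braids.

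\begin{lemma}\label{lem:destab}
Let $X$ be a closed braid in $S^3$ whose transverse type is a stabilization of a transverse link $T$. Then conjugations, moves \eqref{eq:move} and one negative destabilization turn $X$ into a closed braid of transverse type $T$.
\end{lemma}

\begin{proof}
Write $X=X_R$, and let $\Lambda$ be a Legendrian link with push-off $T$. Then $\Lambda_R$ and a positive stabilization of $\Lambda$ have the same push-off, so they agree after negative stabilizations. These change neither $X_R$ nor $T$. We may therefore assume that $\Lambda_R$ is a positive stabilization of $\Lambda$. Apply Theorem \ref{thm:dp}. Comparing rotation numbers, we see that the destabilization it provides undoes a positive Legendrian stabilization. Hence it is a negative braid destabilization.
\end{proof}

The next lemma gives the sharpness. It is related to the observation of Birman--Wrinkle \cite{bw} that an exchange move can be carried out with stabilizations of one sign.

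\begin{lemma}\label{lem:transfer}
Let $C'$ and $C''$ be exchange equivalent axes of $K$, let $\alpha'\subset S^3-K$ be a closed braid about $C'$, and let $\varepsilon=\pm1$. Then $\alpha'$ is isotopic in $S^3-K$ to a closed braid $\alpha''$ about $C''$ with
\[ w(\alpha'')-\varepsilon n(\alpha'')=w(\alpha')-\varepsilon n(\alpha'). \]
\end{lemma}

\begin{proof}
It suffices to treat one exchange move, so let $K$ be in exchange position for $C'$. After a perturbation, $\alpha'$ meets $F_1\cup F_2$ transversely, in interior points which lie on distinct pages. We remove these points one at a time.

Let $x\in e_i\times\{t_0\}$ be one of them, and let $v$ be an endpoint of $e_i$. Take a half-disc $U$ at $v$ so small that the ball it sweeps out misses $K$, $\alpha'$ and the other disc $F_{3-i}$. Choose coordinates in which $e_i\cap U=\{\zeta=0\}$. The segment of $e_i\times\{t_0\}$ from $x$ to $v$ contains no other point of $K\cup\alpha'$. Pushing a thin finger of $\alpha'$ along it is a braid isotopy in $S^3-K$. Afterwards $\alpha'$ meets the ball in one arc, along which $\zeta$ is monotone and which contains the intersection point $x$.

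The binding crosses $e_i$ in opposite directions at its two endpoints. So $\zeta$ increases along the arc for one choice of $v$ and decreases for the other. By Lemma \ref{lem:coil} we can choose $v$ so that coiling in $U$ is a stabilization of sign $\varepsilon$. Coil in such a way that the arc passes through $\zeta=0$ at time $t_0+\frac12$. The new arc misses $F_i$, and $w-\varepsilon n$ is unchanged.

When all the intersections are gone, move the points of the braid on $D_M\times\{0,\frac12\}$ into the caps by a braid isotopy in $S^3-K$. Call the result $\alpha''$. Now $K\cup\alpha''$ is in exchange position, possibly with large $n_L$ and $n_R$. By Section \ref{sec:exchange}, $\alpha''$ is a closed braid about $C''$ with the same $n$ and $w$ as about $C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\omega$ be a common stabilization given by Theorem \ref{thm:markov}. Suppose it is obtained from $\alpha$ by $p_+$ positive and $p_-$ negative stabilizations, and from $\beta$ by $q_+$ positive and $q_-$ negative ones. Then
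\begin{align*}
n(\omega)&=n(\alpha)+p_++p_-=n(\beta)+q_++q_-,\\
w(\omega)&=w(\alpha)+p_+-p_-=w(\beta)+q_+-q_-,
\end{align*}
and hence
\begin{equation}\label{eq:count}
2\bigl(n(\omega)-p_--q_+\bigr)=n(\alpha)+n(\beta)-\bigl(w(\alpha)-w(\beta)\bigr).
\end{equation}

As a transverse link in $S^3$, the closed braid $K\cup\omega$ is a $p_-$-fold stabilization of $K\cup\alpha$. Applying Lemma \ref{lem:destab} $p_-$ times, we obtain a closed braid $Y$. The mirror image of $Y$ comes from the mirror image of $K\cup\omega$ by conjugations, moves \eqref{eq:move} and positive destabilizations, so these two mirror images are transversely isotopic. Thus the mirror image of $Y$ is a $q_+$-fold transverse stabilization of the mirror image of $K\cup\beta$. Apply Lemma \ref{lem:destab} to it $q_+$ times and reflect back. Altogether, conjugations, moves \eqref{eq:move} and destabilizations turn $K\cup\omega$ into a closed braid with $m+n(\omega)-p_--q_+$ strands.

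We realize this sequence with $K$ fixed. A conjugation is a change of coordinates on the open book. A move \eqref{eq:move} is realized by keeping the link and changing the axis, and this change is an exchange move of the sublink $K$. A destabilization moves one component, having at least two strands, in the complement of the others. Every component of $K$ has one strand throughout, so the moving component is never in $K$.

In the end $L$ is braided in $S^3-K$, with $n(\omega)-p_--q_+$ strands, about an axis exchange equivalent to $C$. So the left side of \eqref{eq:count} is at least $2\bex(L)$. Interchanging $\alpha$ and $\beta$ completes the proof of \eqref{eq:sharp}. Together with \eqref{eq:slw} it gives \eqref{eq:sharpsl}.

For the equality, take a representative $\alpha_0$ of $L$ with $\bex(L)$ strands about an axis exchange equivalent to $C$. Lemma \ref{lem:transfer} gives representatives $\alpha_\pm$ about $C$ with
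\[ w(\alpha_\pm)\mp n(\alpha_\pm)=w(\alpha_0)\mp\bex(L). \]
After further stabilizations of $\alpha_\pm$ of sign $\pm$, both have the same number $n$ of strands. Then $w(\alpha_+)-w(\alpha_-)=2n-2\bex(L)$. This is equality in \eqref{eq:sharp}, and by \eqref{eq:slw} also in \eqref{eq:sharpsl}.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

The following theorem gives the geometric meaning of {\bf [Exchange]}.

\begin{theorem}\label{thm:rigid}
The axis $C$ is rigid if and only if $\gamma$ admits no essential exchange move.
\end{theorem}

If $Q$ commutes with $\tau$, the exchange move preserves the conjugacy class of the braid, and is called degenerate in \cite{iex}. It can still change the isotopy class of the axis. We deal with this by the next lemma, whose proof is postponed to Section \ref{sec:degenerate}.

\begin{lemma}\label{lem:degenerate}
Let $m\ge3$, and let $\gamma$ be conjugate to $P\tau_R^{\,j}$ with $P\in\cL$ and $j\ne\pm1$. If $C$ is rigid, then $P\in\cM\tau_L^{\pm1}$.
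\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Assume that $\gamma$ admits no essential exchange move. It suffices to show that each single exchange move of $K$ takes $C$ to an isotopic axis $C_k$.

Suppose that the rotation of the collar extends to a circle action on $V$ such that the orbits through $K\cap V$ miss $C$. For $s\in\R$, let $\rho_s$ rotate the level $u$ of the collar by $2\pi su$, rotate the rest of $V$ by $2\pi s$, and fix $S^3-V$. Then $\rho_0$ is the identity, $\rho_k=\rho^k$, and $\rho_s(K)$ misses $C$. So $\rho_s^{-1}(C)$ is an isotopy in $S^3-K$ from $C$ to $C_k$.

To find such an action, we may first change $K$ by a braid isotopy supported in $V$ away from the collar, since this affects neither $C$ nor $C_k$. The closure $W$ of the complement in $V$ of the tube $D\times[0,\frac12]$ is a solid torus with longitude $\partial D\times\{0\}$. So the rotations of the tube and of the collar extend over $V$, and any given core of $W$ can be made an orbit.

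\medskip
\noindent{\bf Case (i): $n_L=0$.} A braid isotopy puts $K\cap V$ into the tube, which is invariant and misses $C$.

\medskip
\noindent{\bf Case (ii): $n_L=n_R=1$, and either $n_M=0$ or $P\in\cM\tau_L^{\pm1}$.} After a braid isotopy, during $0\le t\le\frac12$ the middle strands stay in the tube and the left strand runs once around it. (If $n_M=0$, nothing obstructs this.) During $\frac12\le t\le1$ the left strand returns trivially through $D_L$. The resulting component is a core of $W$, and we make it an orbit.

\medskip
The cases $n_R=0$ and $Q\in\cM\tau_R^{\pm1}$ are treated in the same way, using the complementary ball. By assumption there are no other cases. Hence $C$ is rigid.

Conversely, suppose that $C$ is rigid and that $\gamma$ is conjugate to an essential product $PQ$. By rigidity all the braids $P\tau^kQ\tau^{-k}$ are conjugate. By Theorem \ref{thm:nondeg}, one of $P,Q$ commutes with $\tau$. Conjugation by the half twist interchanges $(\cL,\tau_L)$ with $(\cR,\tau_R)$ and preserves $(\cM,\tau)$, so we may assume it is $Q$.

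We claim that $Q\in\cM\tau_R^{\,j}$ for some $j$. For $m=3$ this follows from the purity of $\gamma$. For $m\ge4$, the braid $Q$ preserves the curve around the punctures $2,\dots,m-1$. In the disc supporting $\cR$, the outside of this curve is a once-punctured annulus, whose mapping class group is generated by the boundary twists $\tau$ and $\tau_R$. This proves the claim.

Moving the factor in $\cM$ from $Q$ to $P$ keeps the product essential, so we may assume $Q=\tau_R^{\,j}$ with $j\ne\pm1$. This contradicts Lemma \ref{lem:degenerate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the three conditions hold, then $C$ is rigid by Theorem \ref{thm:rigid}. So $\bex=b_C$, and \eqref{eq:JK} follows from Theorem \ref{thm:sharp}. If {\bf [Connected]} or {\bf [Planar]} fails, apply Proposition \ref{prop:nonplanar} below. If only {\bf [Exchange]} fails, then $C$ is not rigid, and Proposition \ref{prop:nonrigid} below applies.
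\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
Suppose that {\bf [Exchange]} fails, so that $m\ge3$ and $\gamma$ is conjugate to $PQ$. Then $S$ has at least four boundary components. The first and last strands of the pure braid $PQ$ never cross, so their linking number is zero. Finally $c(P)=c(Q)=0$, so $|c(\phi,C)|\le1$.
\end{proof}

\section{Degenerate exchange moves}\label{sec:degenerate}

In this section we prove Lemma \ref{lem:degenerate} by comparing the homotopy classes of the axes.

Let $x_1,\dots,x_m$ be the standard generators of the fundamental group of the punctured page $t=0$, with Artin's action of the braid group. Put
\[ y=x_2\cdots x_{m-1},\qquad \delta=x_1y,\qquad z=yx_m. \]
The twist $\tau_L$ conjugates $x_1,\dots,x_{m-1}$ by $\delta$, and $\tau_R$ conjugates $x_2,\dots,x_m$ by $z$. Let $F$ be the free group on $x_1,\dots,x_{m-1}$ and $F'$ the free group on $x_2,\dots,x_{m-1}$. Let $\pi\colon F\to F'$ be the map killing $x_1$. For a pure braid $P\in\cL$ define
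\[ \Pi=\langle F\mid P(x_1)=x_1\rangle,\qquad
G_0=\langle F\mid P(x_i)=x_i\ \ (1\le i\le m-1)\rangle. \]
Thus $G_0$ is the group of the closure of $P$, regarded as an $(m-1)$-braid. The combinatorial group theory used below can be found in \cite[Chapter 4]{mks} and \cite[Chapter IV]{ls}.

\begin{lemma}\label{lem:magnus}
If $x_1$ and $y$ commute in $\Pi$, then $P\in\cM\tau_L^{\pm1}$.
\end{lemma}

\begin{proof}
Use the free basis of $F$ obtained by replacing $x_2$ with $y$. Write $P(x_1)=\ell x_1\ell^{-1}$ and $\ell=x_1^a\ell_0x_1^b$, where the reduced word $\ell_0$ neither begins nor ends with $x_1^{\pm1}$. Then $\Pi$ is the one-relator group with relator $[\ell_0,x_1]$. The word $\ell_0$ is not empty, because $x_1$ and $y$ do not commute in $F$. So the relator is cyclically reduced, of length $2|\ell_0|+2$.

The elements $x_1,y$ satisfy a non-trivial relation in $\Pi$. By the Freiheitssatz, the relator involves no other basis element. Being a commutator, it lies in the normal closure of $[y,x_1]$. Hence $[\ell_0,x_1]$ and $[y,x_1]$ have the same normal closure. By a theorem of Magnus they are conjugate up to inversion. Comparing lengths gives $\ell_0=y^\epsilon$ with $\epsilon=\pm1$.

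The pure braid $P_0=\tau_L^{-\epsilon}P$ conjugates $x_1$ by $\delta^{-\epsilon}\ell$, and $\pi(\delta^{-\epsilon}\ell)=1$. Write $P_0=P_1P_2$, where $P_2\in\cM$ and $P_1$ pushes the first puncture along a loop $g\in F'$ in the complement of the other punctures. Now $P_2$ fixes $x_1$, and $P_1$ conjugates $x_1$ by an element whose image under $\pi$ is $g^{\pm1}$. The conjugating element is unique up to a power of $x_1$. Therefore $g=1$ and $P_0\in\cM$.
\end{proof}

\begin{lemma}\label{lem:central}
If $\delta$ is central in $G_0$, then $P=\tau_L^{\pm1}$.
\end{lemma}

\begin{proof}
Let $G'$ be the kernel of the map $G_0\to\Z$ given by the exponent sum of $x_1$. This map sends $\delta$ to $1$, so $G_0=\langle\delta\rangle\times G'$. Hence $G'$ is finitely generated, with abelianization $\Z^{m-2}$. A non-trivial free product has trivial centre, so the closure of $P$ is non-split and its exterior is irreducible. By Stallings' theorem \cite{st} the exterior fibres over the circle, with $G'$ as the group of the fibre. The fibre has boundary, so $G'$ is free of rank $m-2$.

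The group $F/\langle\!\langle\delta\rangle\!\rangle$ is also free of rank $m-2$, and it maps onto $G_0/\langle\delta\rangle\cong G'$. Free groups of finite rank are Hopfian, so this map is an isomorphism. Thus $P$ acts trivially on $F/\langle\!\langle\delta\rangle\!\rangle$. This is the fundamental group of the punctured sphere obtained by collapsing the boundary of the disc to the base point. It follows that $P$ is a power $\tau_L^e$ of the boundary twist; see \cite{fm}. (For $m=3$ this is automatic.)

Now $G_0$ maps onto $F/\langle\!\langle\delta^e\rangle\!\rangle\cong F'*(\Z/e\Z)$, and $\delta$ generates the second factor. Since $\delta$ is central, this factor is trivial. Hence $e=\pm1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degenerate}]
Put $K$ in the exchange position given by $P\tau_R^{\,j}$, with the base point on $C\cap\partial V$. Note that $P$ is pure. The group $G=\pi_1(S^3-K)$ is defined by the relations $P(x)=\tau_R^{-j}(x)$. We impose them on the basis $x_1,\dots,x_{m-1},z$. The relation $P(z)=z$ follows from $P(x_1)=x_1$, because $P$ fixes $x_1z$. So
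\[ G=\langle F,z\mid P(x_1)=x_1,\ \ P(x_i)=z^{-j}x_iz^{j}\ \ (2\le i\le m-1)\rangle. \]

The axis $C$ is homotopic to $x_1\cdot y\cdot x_m$ within the punctured page $t=0$ with the cap removed. The twist $\rho$ fixes the loops $y$ and $x_m$, which lie on $\partial V$ and outside $V$. The loop $x_1$ crosses the collar and returns, so $\rho$ conjugates it by $y^{\pm1}$. Hence $C$ represents $x_1z$, and one of $C_{\pm1}$ represents $yx_1y^{-1}z$. By rigidity,
\begin{equation}\label{eq:conj}
x_1z\quad\text{and}\quad yx_1y^{-1}z\quad\text{are conjugate in }G.
\end{equation}

\medskip
\noindent{\bf Case (i): $|j|\ge2$.} The map $\pi$ factors through $\Pi$. It is the identity on $F'$, and $\pi\circ P|_{F'}$ is the automorphism of $F'$ induced by $P$ with its first strand deleted. So $F'$ and $P(F')$ embed in $\Pi$, and
\[ H=\langle\Pi,a\mid a^{-1}xa=P(x)\ \ (x\in F')\rangle \]
is an HNN extension. The group $G$ is the amalgamated product of $H$ and $\langle z\rangle$ along $a=z^j$. The exponent sum of $x_1$ is well defined on $H$ and vanishes on $\langle a\rangle$, $F'$ and $P(F')$. So no conjugate of $x_1$ in $H$ lies in one of these subgroups. Also $z\notin\langle z^j\rangle$.

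Both words in \eqref{eq:conj} are therefore cyclically reduced of length two. By the conjugacy theorem for amalgamated products, they differ by a cyclic permutation followed by conjugation by some $a^s$. Both begin in $H$, so the permutation is trivial. Since $a$ commutes with $z$, we get $yx_1y^{-1}=a^sx_1a^{-s}$ in $H$. Britton's lemma forces $s=0$. Thus $x_1$ and $y$ commute in $\Pi$, and Lemma \ref{lem:magnus} applies.

\medskip
\noindent{\bf Case (ii): $j=0$.} Here $G=G_0*\langle z\rangle$, and \eqref{eq:conj} gives $yx_1y^{-1}=x_1$ in $G_0$. Equivalently, $[x_1,\delta]$ lies in the kernel $\mathcal N$ of $F\to G_0$.

For $g\in\cL$, the braid $\gamma$ is also conjugate to $gPg^{-1}$, for which the corresponding kernel is $g(\mathcal N)$. The same argument gives $[x_1,\delta]\in g(\mathcal N)$. Since $g$ fixes $\delta$, this says that $[g^{-1}(x_1),\delta]\in\mathcal N$. Each of $x_1,\dots,x_{m-1}$ equals $g^{-1}(x_1)$ for some $g\in\cL$. So $\delta$ is central in $G_0$, and Lemma \ref{lem:central} applies.
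\end{proof}

\section{Counterexamples to the Jones--Kawamuro inequality}\label{sec:counter}

We now construct the counterexamples used in the proof of Theorem \ref{thm:main}. The first family builds on the pairs of closed $1$-braids in \cite[Lemma 6.4]{i}. Counterexamples for unrestricted isotopies, with disconnected binding and $\phi\ne\mathrm{id}$, appear in \cite[Proposition 6.3]{i}.

\begin{proposition}\label{prop:nonplanar}
Suppose that $S$ has positive genus or that $C$ is disconnected. For every $\phi$ and every $s\ge1$ there are a null-homologous link $L$ and closed braids $\alpha,\beta$, both $C$-isotopic to $L$, with
\[ n(\alpha)=n(\beta)=b_C(L)=2s,\qquad sl(\alpha)-sl(\beta)=4s. \]
\end{proposition}

\begin{proof}
Choose a simple closed curve $\kappa\subset S$ each of whose sides can be joined to $C$ by an arc otherwise disjoint from $\kappa$. If the genus is positive, take a non-separating curve. If $C$ is disconnected, take a curve parallel to one of its components.

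Take $2s$ copies $\kappa_i$ of $\kappa$, half of them with each orientation. Push a finger from each side of $\kappa_i$ towards $C$; different copies are allowed to intersect. We obtain $4s$ disjoint half-discs $U_i^\pm$ at $C$ such that $U_i^\pm$ meets only the curve $\kappa_i$, in a single arc. Since the two fingers come from opposite sides, we can label them so that $\zeta$ increases along $\kappa_i$ in $U_i^+$ and decreases in $U_i^-$.

Place the curves $\kappa_i$ on distinct pages. They form a null-homologous link $L$. Coil $L$ in all the $U_i^+$ to get $\alpha$, in all the $U_i^-$ to get $\beta$, and in all $4s$ half-discs to get $\omega$. After the horizontal arcs are tilted slightly, these are closed braids $C$-isotopic to $L$. Each component of $\alpha$ and of $\beta$ has one strand, so $b_C(L)=2s$.

By Lemma \ref{lem:coil}, $\omega$ is obtained from $\alpha$ by $2s$ negative stabilizations and from $\beta$ by $2s$ positive ones. Hence $sl(\beta)=sl(\omega)=sl(\alpha)-4s$.
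\end{proof}

For the planar case we first show that the function $b_C$ determines the axis.

\begin{lemma}\label{lem:detect}
Let $m\ge2$, and let $C'$ be an axis of $K$ which is not isotopic to $C$. Then there is a knot $L\subset S^3-K$ with $b_{C'}(L)=1$ and $b_C(L)\ge2$.
\end{lemma}

\begin{proof}
Let $W$ be a thin tubular neighborhood of $C'$, with meridian $\mu$ and Seifert longitude $\lambda$. For a large integer $N$, let $L$ be the curve of class $N\lambda+\mu$ on a concentric torus inside $W$. It is a closed $1$-braid about $C'$ which runs $N$ times around all the strands of $K$. So $K\cup L$ is the closure of an $(m+1)$-braid $\Delta^{2N}\psi$, where $\psi$ omits $\sigma_m$. This braid has $c=N$.

Suppose that $b_C(L)=1$. By isotopy extension, $K\cup L$ is a closed $(m+1)$-braid about an axis $C''$ which is isotopic to $C$ in $S^3-K$. If $N>r(m+1)$, the braids for $C'$ and $C''$ are conjugate by Theorem \ref{thm:mn}. So there is a diffeomorphism $h$ of $(S^3,K\cup L)$, preserving all orientations, with $h(C')=C''$. For large $N$, the knot $L$ is the only component whose linking numbers with the other components all equal $N$. Hence $h(L)=L$.

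The exterior of $K\cup L$ is the union, along $\partial W$, of the exterior $E$ of $K\cup C'$ and a cable space $Z\subset W$. The manifold $E$ fibres over the circle with fibre a disc with $m\ge2$ holes. So it is irreducible, has incompressible boundary, and is not $T^2\times[0,1]$. Therefore only finitely many slopes on $\partial W$ are fibres of Seifert fibrations of the adjacent JSJ piece of $E$. The fibres of $Z$ have slope $N\lambda+\mu$. So for large $N$, the space $Z$ is the JSJ piece of the exterior of $K\cup L$ which is adjacent to $L$.

By the uniqueness of the JSJ decomposition, we can isotope $h$, preserving $K\cup L$, so that $h(W)=W$. Then $h(C')$ is a core of $W$. It is isotopic to $C'$ in $W$, and the orientations agree because both knots link $K$ positively. Thus $C'$ is isotopic to $C''$, and so to $C$, in $S^3-K$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonrigid}
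Assume {\bf [Connected]} and {\bf [Planar]}. If $C$ is not rigid, then \eqref{eq:JK} fails by arbitrarily large amounts.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:rigid} we have $m\ge3$. Choose an axis $C'$ which is exchange equivalent but not isotopic to $C$, and let $L$ be the knot of Lemma \ref{lem:detect}. Take $s$ parallel copies of $L$. Add one more closed $1$-braid about $C'$, chosen so that the resulting link $L_s$ has linking number zero with each component of $K$. Then $L_s$ is null-homologous in $S^3-K$, and hence in $M$. Moreover
\[ \bex(L_s)=s+1,\qquad b_C(L_s)\ge2s+1. \]
For a pair attaining equality in \eqref{eq:sharpsl}, the left side of \eqref{eq:JK} exceeds the right side by at least $2s$.
\end{proof}

\begin{remark}\label{rem:knots}
The knot $L$ above is homologous to $N[C]$ in $S^3-K$. If $[C]$ has finite order in $H_1(M)$, for instance if $M$ is a rational homology sphere, we can choose $N$ so that $L$ is null-homologous in $M$. Then \eqref{eq:JK} already fails for a knot.
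\end{remark}

\begin{example}\label{ex:four}
Let $S$ be the sphere with four holes, so $m=3$. The group $\cM$ is trivial, $\tau_L=\sigma_1^2$ and $\tau_R=\sigma_2^2$. By Theorem \ref{thm:main}, the Jones--Kawamuro property for a component $C$ fails exactly when $\gamma$ is conjugate to
\[ \sigma_1^{2a}\sigma_2^{2b}\qquad\text{with }|a|\ne1\text{ and }|b|\ne1. \]
The coefficient $c(\phi,C)$ does not decide the question, as the next two pairs show.
\begin{enumerate}
\item The property fails for $\gamma=1$. It holds for $\gamma=\sigma_1^3\sigma_2^{-2}\sigma_1\sigma_2^{-2}$, whose linking numbers are $2,-1,-1$. Both braids have $c=0$; for the second, $c(\sigma_2^{-4})\le c(\gamma)\le c(\sigma_1^4)$.
\item The property holds for $\sigma_1^2\sigma_2^2$ and fails for $\sigma_1^4\sigma_2^4$. Both braids have $c=1$. Indeed $\sigma_1^2\sigma_2^2=\Delta^2\sigma_2^{-1}\sigma_1^{-2}\sigma_2$, so $1=c(\sigma_1^2\sigma_2^2)\le c(\sigma_1^4\sigma_2^4)\le1$.
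\end{enumerate}
\end{example}

\begin{remark}
Corollary \ref{cor:cases}(a) conflicts with \cite[Example 6.1]{i}, which proposes a counterexample in the negative Hopf band open book with binding $C_1\cup C_2$. The two braids in that example are not $C_1$-isotopic. They are stabilizations along $C_2$ of two distinct closed $1$-braids. A closed $1$-braid in this open book is determined by its linking number with $C_2$, so the two stabilized braids link $C_2$ differently. The conclusion drawn there, that $|c(\phi,C)|>1$ cannot be weakened to $|c(\phi,C)|\ge1$, is nevertheless correct by Example \ref{ex:four}(2).
\end{remark}

\begin{thebibliography}{99}

\bibitem{be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem{bm} J. Birman and W. Menasco, \emph{Stabilization in the braid groups I: MTWS}, Geom. Topol. 10 (2006), 413--540.

\bibitem{bw} J. Birman and N. Wrinkle, \emph{On transversally simple knots}, J. Differential Geom. 55 (2000), 325--354.

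\bibitem{dp} I. Dynnikov and M. Prasolov, \emph{Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. (2013), 97--144; arXiv:1206.0898.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{iord} T. Ito, \emph{Braid ordering and the geometry of closed braid}, Geom. Topol. 15 (2011), 473--498; arXiv:0805.1447.

\bibitem{i} T. Ito, \emph{On a relation between the self-linking number and the braid index of closed braids in open books}, Kyoto J. Math. 58 (2018); arXiv:1501.07314. Statements are cited from the arXiv version.

\bibitem{iex} T. Ito, \emph{A non-degenerate exchange move always produces infinitely many non-conjugate braids}, Nagoya Math. J. 243 (2021); arXiv:1908.01485.

\bibitem{ik} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017), 17--67.

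\bibitem{j} V. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987), 335--388.

\bibitem{k} K. Kawamuro, \emph{The algebraic crossing number and the braid index of knots and links}, Algebr. Geom. Topol. 6 (2006), 2313--2350.

\bibitem{lm} D. LaFountain and W. Menasco, \emph{Embedded annuli and Jones' conjecture}, Algebr. Geom. Topol. 14 (2014), 3589--3601.

\bibitem{lr} S. Lambropoulou and C. Rourke, \emph{Markov's theorem in $3$-manifolds}, Topology Appl. 78 (1997), 95--122.

\bibitem{ls} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{mks} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{ma} A. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. 16 (2005), 791--813.

\bibitem{mn} A. Malyutin and N. Netsvetaev, \emph{Dehornoy's ordering on the braid group and braid moves}, St. Petersburg Math. J. 15 (2004), 437--448.

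\bibitem{nt} L. Ng and D. Thurston, \emph{Grid diagrams, braids, and contact geometry}, Proceedings of G\"okova Geometry-Topology Conference 2008, 120--136; arXiv:0812.3665.

\bibitem{ss} R. Shinjo and A. Stoimenow, \emph{Exchange moves and braid representations of links}, arXiv:1103.2510.

\bibitem{st} J. Stallings, \emph{On fibering certain $3$-manifolds}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem{w} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
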